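\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathfrak D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\RKK}{\mathcal R\!\operatorname{KK}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Bott}{\operatorname{Bott}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
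\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{document}

\title{Kasparov duality for bundles and $K$-amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Echterhoff, Emerson and Kim extended Kasparov's first Poincar\'e duality
to bundles of C*-algebras which admit an equivariant parallel transport.
We determine when this hypothesis can be removed: the duality holds for
all locally trivial $G$-bundles over all Riemannian $G$-manifolds if and
only if the locally compact group $G$ is $K$-amenable. For $K$-amenable
actions, and in particular for proper actions of arbitrary groups, it
holds for all locally trivial bundles and also for all nuclear continuous
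fields. For every group which is not $K$-amenable it fails for a loop of
actions on $\OO_\infty$. As an application, we prove Poincar\'e duality
for crossed products by proper cocompact actions with an arbitrary twist,
or with any dualizable nuclear coefficient algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group and let $X$ be a \emph{$G$-manifold},
that is, a complete Riemannian manifold on which $G$ acts by isometries.
Kasparov's first Poincar\'e duality \cite[Theorem 4.9]{Kas1} converts
families of $\KK$-cycles parametrized by $X$ into single cycles, at the
price of a tensor factor $C_\tau(X)$, the section algebra of the Clifford
bundle. In twisted $K$-theory the algebra itself varies over $X$. So let
$\A$ be an $X\rtimes G$-algebra and put
$\A_\tau=C_\tau(X)\otimes_X\A$. For each $G$-algebra $B$, the Dirac class
$d_X\in\KK^G(C_\tau(X),\C)$ defines a map
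\begin{equation}\label{eq-mu}
\begin{gathered}
\mu\colon\RKK^G(X;\A,C_0(X)\otimes B)\longrightarrow\KK^G(\A_\tau,B),\\
\mu(\alpha)=(d_X\otimes1_B)\circ\alpha_\tau,
\end{gathered}
\end{equation}
where $\alpha_\tau=1_{C_\tau(X)}\otimes_X\alpha$. We say that
\emph{duality holds for $\A$} if $\mu$ is bijective for every $B$.

Echterhoff, Emerson and Kim \cite[Theorem 1.13]{EEK} proved duality for
\emph{feasible} bundles. These are locally trivial bundles with a
$G$-equivariant parallel transport along short geodesics. They deduced
that $C_0(X,\delta)_\tau\rtimes G$ and $C_0(X,\delta^{-1})\rtimes G$ are
Poincar\'e dual when a discrete group $G$ acts properly and cocompactly
and $\delta$ is a smooth class in the Brauer group $\Br_G(X)$
\cite[Theorem 2.9]{EEK}. Whether feasibility can always be arranged, and
whether smoothness can be avoided, is left open in
\cite[Remarks 1.6 and 1.9]{EEK}. Tu \cite{Tu-P} obtained twisted duality
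for compact Lie groups independently. Emerson and Meyer
\cite[Theorem 7.18]{EM} extended the theorem to groupoids and to bundles of
manifolds with boundary; they keep the feasibility hypothesis, under the
name of strong local triviality.

Feasibility is a strong condition. If $G$ acts trivially on a connected
manifold, it forces all fibres to be equivariantly isomorphic. It thus
excludes the circle of actions of $\Z^2$ on the compact operators whose
crossed products are the stabilized rotation algebras. Our main result
identifies the groups for which no such condition is needed. It involves
$K$-amenability in the sense of Cuntz \cite{Cu} and Julg and Valette
\cite{JV}. All a-T-menable groups have this property \cite{HK,Tu-BC},
and non-compact groups with property (T) do not.

\begin{thm}\label{thm-intro}
For a second countable locally compact group $G$, the following are
equivalent.
\begin{enumerate}
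\item $G$ is $K$-amenable.
\item Duality holds for every $G$-equivariant locally trivial bundle of
C*-algebras over every $G$-manifold.
\item Duality holds for every $G$-equivariant nuclear continuous field of
C*-algebras over every $G$-manifold.
\item Duality holds over the circle $\T$ for every $C(\T)$-linear action of
$G$ on $C(\T,\OO_\infty)$.
\end{enumerate}
For arbitrary $G$, duality holds for all locally trivial bundles and all
nuclear continuous fields over a $G$-manifold on which the action is
proper or, more generally, amenable.
\end{thm}

Local triviality refers here only to the underlying bundle. Nothing is
required of the action except continuity. For crossed products we obtain
the following.

\begin{thm}\label{thm-intro2}
Let a discrete group $G$ act properly and cocompactly on the $G$-manifold
$X$. If $\A$ and $\A^\vee$ are nuclear $X\rtimes G$-algebras which are dual
to each other in $\RKK^G(X;\cdot,\cdot)$, then $\A_\tau\rtimes G$ and
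$\A^\vee\rtimes G$ are Poincar\'e dual. This applies to
$C_0(X,\delta)$ and $C_0(X,\delta^{-1})$ for every $\delta\in\Br_G(X)$.
\end{thm}

In Section \ref{sec-duality} we use a piece of the tangent groupoid to
reduce duality to the existence of a right inverse, in $\RKK^G$, for one
surjective homomorphism. We construct this inverse from a completely
positive section which is not equivariant; $K$-amenability makes up for the
missing equivariance. Theorem \ref{thm-intro2} is proved in Section
\ref{sec-crossed}. Section \ref{sec-converse} contains the converse and
completes the proof of Theorem \ref{thm-intro}, in a form which also
characterizes $K$-amenable actions (Theorem \ref{thm-equiv}). In Section
\ref{sec-ex} we show that duality can fail for a continuous trace algebra,
and that ``nuclear'' cannot be weakened to ``exact''. Two auxiliary facts
are proved in the Appendix. We do not treat general groupoids or manifolds
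with boundary.

\begin{remark}
Without a group action, Bunke \cite{Bu} has recently identified the
$E$-theory of $C_0(X)$-algebras with a category of sheaves on $X$. There,
the analogue of \eqref{eq-mu} is Verdier duality, and we claim no novelty
for nuclear fields when $G$ is trivial.

Several of our tools are adapted from earlier work. The tangent groupoid is
due to Connes \cite{Co}. The passage from equivariant completely positive
asymptotic morphisms to $\KK^G$ is due to Thomsen \cite{Th1}. The idea of
obtaining liftings from a good representative of the unit class comes from
Skandalis' $K$-nuclearity \cite{Sk}. Half-exactness of equivariant
$\KK$-theory under related hypotheses was studied by Maghfoul \cite{Ma} and
El Morsli \cite{ElM}. In Section \ref{sec-converse} we use a variant of the
Dirac morphism of Meyer and Nest \cite{MN}, and we replace algebras by
purely infinite ones as in \cite{Ku,D2,Me}.
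\end{remark}

\section{Kasparov duality for semisplit fields}\label{sec-duality}

Groups and spaces are second countable and locally compact. Manifolds need
not be connected, and a point is allowed. C*-algebras are separable and
$\Z/2$-graded, and homomorphisms and completely positive contractions
(\emph{c.p.c.\ maps}) preserve the grading. The symbol $\otimes$ denotes the
graded minimal tensor product. The balanced product $\otimes_X$ is its
restriction to the diagonal; we use it only when one factor is nuclear. We
regard a $C_0(X)$-algebra $\A$ as the section algebra of an upper
semicontinuous field with fibres $\A_x$.

We view $\RKK^G(X;\cdot,\cdot)$ as a category and write $y\circ x$ for the
Kasparov product of $x$ and $y$. We write $1_X$ for the identity of
$C_0(X)$ and abbreviate $C_\tau(X)$ to $C_\tau$. For a cycle $(\E,\pi,F)$ we
require $g\mapsto\pi(a)(g(F)-F)$ to be norm continuous and compact valued.
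Averaging $F$ over a neighbourhood of $1\in G$ then gives a cycle with
$G$-continuous operator, as in \cite{Kas1}.

An \emph{odd cycle} is defined in the same way, but with $F$ of degree
zero. The pair $(\E\otimes\Cl_1,F\otimes e_1)$, where $e_1$ generates the
Clifford algebra $\Cl_1$, gives its class in $\RKK_1^G$. We put
$S\A=C_0((0,\infty),\A)$, and similarly for modules. Multiplication by
$(1-t)/(1+t)$ on $S\A$ is an odd cycle, and its class
$\Bott_\A\in\RKK_1^G(X;\A,S\A)$ is invertible.

The following condition will replace feasibility. It does not involve $G$.

\begin{defn}\label{def-semisplit}
A $C_0(X)$-algebra $\A$ is \emph{semisplit} if the multiplication
homomorphism $m\colon C_0(X)\otimes\A\to\A$ has a c.p.c.\ section $s$ which
is $C_0(X)$-linear, with $C_0(X)$ acting on the first tensor factor.
\end{defn}

Such a section has the form $s(a)(x)=s_x(a(x))$, where $s_x\colon\A_x\to\A$
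is a c.p.c.\ section of the evaluation at $x$. The next result is proved in
the Appendix.

\begin{prop}\label{prop-semisplit}
Section algebras of locally trivial bundles are semisplit, and so are
nuclear continuous fields. If $\A$ is semisplit, then so is $\A\otimes A$
for every C*-algebra $A$.
\end{prop}

Let $H=L^2(G)\otimes\ell^2$, with $G$ acting by the left regular
representation on the first factor, and let $H_X=C_0(X)\otimes H$.

\begin{defn}\label{def-Kamenable}
A $G$-equivariant Hilbert $C_0(X)$-module $\HH$ is \emph{tempered} if there
are adjointable isometries $w_n\colon\HH\to H_X$ such that
$\|g(w_n\xi)-w_n(g\xi)\|\to0$ for every $\xi\in\HH$, locally uniformly in
$g\in G$. The action of $G$ on $X$ is \emph{$K$-amenable} if $1_X$ is
represented by a cycle on a tempered module.
\end{defn}

\begin{remark}\label{rem-Kamenable}
If $X$ is a point, a module is tempered exactly when it is weakly contained
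in the regular representation (Lemma \ref{lem-weak}). So we recover
$K$-amenability of $G$ as defined in \cite{JV}. For a related notion for
groupoids, see \cite{Tu-BC}.

An amenable action admits continuous fields $\xi_n\colon X\to L^2(G)$ of
unit vectors with $\|g\xi_n(g^{-1}x)-\xi_n(x)\|\to0$ locally uniformly
\cite{AR}. The isometries $f\mapsto f\xi_n$ show that $C_0(X)$ is tempered.
Hence amenable actions, and in particular proper actions, are $K$-amenable.

Pull-backs of tempered modules are tempered. Thus, if $Y\to X$ is a
continuous $G$-map and the action on $X$ is $K$-amenable, so is the action
on $Y$.
\end{remark}

\begin{thm}\label{thm-duality}
Let $X$ be a $G$-manifold and let $\A$ be a semisplit $X\rtimes G$-algebra.
Then duality holds for $\A$ in each of the following cases:
\begin{enumerate}
\item the action of $G$ on $X$ is $K$-amenable;
\item the section $s$ can be chosen $G$-equivariant.
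\end{enumerate}
\end{thm}

By Proposition \ref{prop-semisplit}, the theorem allows an additional
coefficient $G$-algebra in the first variable. Case (ii) contains
\cite[Theorem 1.13]{EEK}, since an equivariant parallel transport, cut off
near the diagonal, gives an equivariant section $s$.

We shall use two results of Kasparov. Let $\rho$ be the distance on $X$, and
identify $TX$ with $T^*X$. Let $r_0$ be a positive continuous invariant
function smaller than the injectivity radius $\inj$. Consider the ideal of
$C_0(X)\otimes C_\tau$ over $\{\rho(x,y)<r_0(x)\}$, with the operator of
Clifford multiplication by $\rho(x,y)\,d_y\rho(x,y)/r_0(x)$. Its class
$\Theta_X\in\RKK^G(X;C_0(X),C_0(X)\otimes C_\tau)$ is independent of $r_0$,
and by \cite[Theorem 4.8]{Kas1}
\begin{equation}\label{eq-Kas}
(1_X\otimes d_X)\circ\Theta_X=1_X.
\end{equation}
The second result is that the fibrewise Bott class
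\[
b\in\RKK^G(X;C_0(X),C_0(TX)\otimes_XC_\tau)
\]
is invertible. It is given by Clifford multiplication by $v/r_0(x)$ over the
disc bundle $\{|v|<r_0(x)\}$. Invertibility follows from
$O(n)$-equivariant Bott periodicity \cite[\S5]{Kas0}, applied to the frame
bundle; see also \cite{LG}.

\begin{notation}\label{not-W}
The function
\[
r(x)=\inf_{y\in X}\bigl(\min\{1,\inj(y)/3\}+\rho(x,y)\bigr)
\]
is positive, invariant and $1$-Lipschitz. Put
\[
U=\{(x,y)\in X\times X: 2\rho(x,y)<r(x)+r(y)\}.
\]
This set is open, symmetric and invariant. It contains
$\{\rho(x,y)\le r(x)/2\}$ and is contained in $\{\rho(x,y)<2r(x)\}$. For a
unit vector $v\in T_xX$, the function $a\mapsto2a-r(x)-r(\exp_xav)$
increases with slope at least $1$. So it has a unique positive zero $a(v)$,
which depends continuously on $v$. Extend $n(v)=1/a(v)$ to a positively
homogeneous function on $TX$. Then $(x,v)\mapsto(x,\exp_xv)$ identifies
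$\{n(v)<1\}$ with $U$. Define
\begin{gather*}
W=\{(x,v,t):v\in T_xX,\ 0\le t\le1,\ tn(v)<1\},\\
p_0(x,v,t)=x,\qquad p_1(x,v,t)=\exp_x(tv).
\end{gather*}
The part $t=0$ of $W$ is $TX$, and $(p_0,p_1,t)$ identifies the part $t>0$
with $U\times(0,1]$. Writing $\gamma(t)=\exp_x(tv)$, we have an equivariant
involution
\[
\kappa\colon W\to W,\qquad\kappa(x,v,t)=(\gamma(t),-\dot\gamma(t),t),
\]
which exchanges $p_0$ and $p_1$.

For an $X\rtimes G$-algebra $\A$, let $D\A$ be the pull-back $p_1^*\A$,
\emph{regarded as an $X\rtimes G$-algebra through $p_0$}. Let
$T\A=C_0(TX)\otimes_X\A$. Restriction to $t=0$, and restriction to $t=1$
followed by extension by zero, give equivariant $C_0(X)$-linear
homomorphisms
\[
T\A\xleftarrow{\ q_\A\ }D\A\xrightarrow{\ e_\A\ }C_0(X)\otimes\A,
\]
where $C_0(X)$ acts on the first factor of the last algebra.
\end{notation}

These three algebras are obtained from $\A$ by pull-back and restriction of
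scalars, so they are functorial for classes in $\RKK^G(X;\cdot,\cdot)$. The
maps $q$ and $e$ are natural for such classes. Indeed, let $(\E,F)$ be a
cycle. Pushing $(p_1^*\E,p_1^*F)$ forward along $q$ gives the pull-back of
$(\E,F)$ to $TX$. Pushing it forward along $e$ gives the restriction of
$(C_0(X)\otimes\E,1\otimes F)$ to $U$. Since $D\A$ acts through the ideal
over $U$, this restriction is homotopic to the full cycle, through the
module of paths in $C_0(X)\otimes\E$ which start in $(C_0(X)\otimes\E)|_U$.

Levi-Civita transport along $\gamma$ identifies $p_1^*C_\tau$ with
$p_0^*C_\tau$, equivariantly and by the identity over $t=0$. Hence
\begin{equation}\label{eq-Dtau}
D(\A_\tau)\cong(D\A)_\tau,\qquad q_{\A_\tau}=(q_\A)_\tau.
\end{equation}

\begin{lem}\label{lem-kernel}
In $\RKK^G(X;DC_\tau,C_0(X))$ we have
\[
(1_X\otimes d_X)\circ e_{C_\tau}=b^{-1}\circ q_{C_\tau}.
\]
\end{lem}

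\begin{proof}
The map $(x,v,t)\mapsto(x,v/(1-tn(v)),t)$ is an equivariant homeomorphism
$W\to TX\times[0,1]$ which respects $p_0$. Together with \eqref{eq-Dtau} it
identifies $DC_\tau$ with $C([0,1],TC_\tau)$, and $q_{C_\tau}$ with
evaluation at $0$. So $q_{C_\tau}$ is invertible.

Take the ideal of $DC_\tau$ over $\{2|v|<r(x)\}$, with Clifford
multiplication by $2\dot\gamma(t)/r(x)$. This is a cycle for a class
$\theta\in\RKK^G(X;C_0(X),DC_\tau)$. Its restrictions to $t=0$ and $t=1$ are
the cycles defining $b$ and $\Theta_X$, with $r_0=r/2$. Thus
$\theta=q_{C_\tau}^{-1}\circ b$ and $e_{C_\tau}\circ\theta=\Theta_X$. Now
apply \eqref{eq-Kas}.
\end{proof}

\begin{prop}\label{prop-criterion}
Let $\A$ be any $X\rtimes G$-algebra. If $q_\A$ has a right inverse in
$\RKK^G(X;\cdot,\cdot)$, then duality holds for $\A$.
\end{prop}

\begin{proof}
By \eqref{eq-Dtau}, $q_{\A_\tau}$ has a right inverse $z$. The classes
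$b_\A=b\otimes_X1_\A$ form a natural isomorphism from $\A$ to $T(\A_\tau)$.
Put
\[
\Theta_\A=e_{\A_\tau}\circ z\circ b_\A
\in\RKK^G(X;\A,C_0(X)\otimes\A_\tau),
\]
and $\nu(\beta)=(1_X\otimes\beta)\circ\Theta_\A$ for
$\beta\in\KK^G(\A_\tau,B)$. We use, in this order, the naturality of $e$,
Lemma \ref{lem-kernel} tensored with $B$, and the naturality of $q$ and of
$b$:
\begin{align*}
\nu\mu(\alpha)
&=(1_X\otimes d_X\otimes1_B)\circ e_{C_\tau\otimes B}\circ
  D(\alpha_\tau)\circ z\circ b_\A\\
&=b_{C_0(X)\otimes B}^{-1}\circ q_{C_\tau\otimes B}\circ
  D(\alpha_\tau)\circ z\circ b_\A\\
&=b_{C_0(X)\otimes B}^{-1}\circ T(\alpha_\tau)\circ b_\A=\alpha.
\end{align*}

Let $\omega=\mu(\Theta_\A)\in\KK^G(\A_\tau,\A_\tau)$. Since exterior
products commute, $\mu\nu(\beta)=\beta\circ\omega$. In particular
$\omega\circ\omega=\mu\nu\mu(\Theta_\A)=\omega$. So it suffices to show that
$\omega$ is invertible.

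For an $X\rtimes G$-algebra $\B$, the algebra $(D\B)_\tau$ consists of the
sections over $W$ of $p_0^*C_\tau\otimes_Wp_1^*\B$. The involution $\kappa$
identifies it, as a $G$-algebra, with $DC_\tau\otimes_X\B$. Under this
identification $(e_\B)_\tau$ becomes
\[
e_{C_\tau}\otimes_X1_\B\colon DC_\tau\otimes_X\B\to
(C_0(X)\otimes C_\tau)\otimes_X\B=C_\tau\otimes\B,
\]
and $(q_\B)_\tau$ becomes $q_{C_\tau}\otimes_X1_\B$ followed by the
automorphism induced by $v\mapsto-v$. Tensor Lemma \ref{lem-kernel} over $X$
with $\B$ and forget the $C_0(X)$-structure. This gives
\[
(d_X\otimes1_\B)\circ(e_\B)_\tau=j\circ(q_\B)_\tau
\]
with an invertible class $j\in\KK^G((T\B)_\tau,\B)$. For $\B=\A_\tau$ we
obtain
\[
\omega=j\circ(q_{\A_\tau}\circ z\circ b_\A)_\tau=j\circ(b_\A)_\tau,
\]
which is invertible.
\end{proof}

We turn to the construction of the right inverse. An \emph{asymptotic
section} of a homomorphism $q\colon\B\to\A$ of $X\rtimes G$-algebras is a
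point-norm continuous family $(\psi_t)_{t\ge0}$ of $C_0(X)$-linear c.p.c.\
maps $\A\to\B$ such that $q\psi_t=\id$ and, as $t\to\infty$,
\[
\psi_t(aa')-\psi_t(a)\psi_t(a')\to0,\qquad
g\psi_t(g^{-1}a)-\psi_t(a)\to0
\]
for all $a,a'\in\A$, locally uniformly in $g$.

\begin{lem}\label{lem-section}
If $\A$ is semisplit, then $q_\A$ has an asymptotic section. If $s$ is
equivariant, the maps in this section can be chosen equivariant.
\end{lem}

\begin{proof}
For $a\in T\A$, the function $(x,v)\mapsto s_x(a(x,v))$ lies in
$C_0(TX,\A)$. This is clear for elementary tensors, and follows in general
because the $s_x$ are contractive. Hence
\[
\sigma(a)(x,v,t)=(1-tn(v))\,\bigl(s_x(a(x,v))\bigr)(\exp_xtv)
\]
defines a $C_0(X)$-linear c.p.c.\ section $\sigma\colon T\A\to D\A$ of
$q_\A$. It is equivariant if $s$ is.

For $0<\lambda\le1$ let $c_\lambda\colon W\to W$ be the identity on
$\{t\le\lambda\}$, and let $c_\lambda(x,v,t)=(x,tv/\lambda,\lambda)$ for
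$t\ge\lambda$. These maps are proper and equivariant, and they preserve
$p_0$ and $p_1$. So they induce a point-norm continuous family of
endomorphisms $c_\lambda^*$ of the $X\rtimes G$-algebra $D\A$, with
$q_\A c_\lambda^*=q_\A$. For $y\in\ker q_\A$ we have
$\|c_\lambda^*y\|=\sup_{t\le\lambda}\|y(x,v,t)\|\to0$ as $\lambda\to0$. The
convergence is uniform on compact subsets of $\ker q_\A$.

The elements $\sigma(aa')-\sigma(a)\sigma(a')$ and
$g\sigma(g^{-1}a)-\sigma(a)$ belong to $\ker q_\A$, and the second depends
continuously on $g$. Therefore $\psi_u=c^*_{1/(1+u)}\circ\sigma$, $u\ge0$,
is an asymptotic section.
\end{proof}

The next lemma puts $K$-amenability into a form which involves only compact
operators on $H_X$.

\begin{lem}\label{lem-path}
Suppose that the action of $G$ on $X$ is $K$-amenable. Then there are a
self-adjoint unitary $\eps$ on $\ell^2$, regarded as an operator on $H_X$,
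and a bounded norm continuous path $(k_t)_{t\ge0}$ of self-adjoint elements
of $C_0(X,\K(H))$ with $k_0=0$, such that
\begin{equation}\label{eq-path}
f\cdot\bigl((\eps+k_t)^2-1\bigr)\to0,\qquad f\cdot(g(k_t)-k_t)\to0
\qquad(t\to\infty)
\end{equation}
for all $f\in C_0(X)$, locally uniformly in $g$, and such that the odd cycle
$(SH_X,\eps+k)$ represents $\Bott_{C_0(X)}$.
\end{lem}

\begin{proof}
Write $1_X=[\HH,F]$ with $\HH$ tempered. We may assume that $F=F^*$ and that
$C_0(X)$ acts on the left through the module structure. Let $\eps'$ be the
grading operator of $\HH$. By \cite[Lemma 1.4]{Kas1} and linear
interpolation, $\K(\HH)$ has a norm continuous approximate unit
$(u_t)_{t\ge0}$ of positive contractions which commute with $\eps'$, such
that $u_0=0$, $[u_t,F]\to0$, and $g(u_t)-u_t\to0$ locally uniformly. For
$\theta\in[0,1]$ put
\[
u=(1-\theta)\frac{t}{1+t}+\theta u_t,\qquad v=(u-u^2)^{1/4},\qquad
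F_{\theta,t}=(1-2u)\eps'+2vFv.
\]
Modulo compact operators $u$ is a scalar, so $f(F_{\theta,t}^2-1)$ and
$f(g(F_{\theta,t})-F_{\theta,t})$ are compact for $f\in C_0(X)$. They vanish
at $t=0$. As $t\to\infty$ they are asymptotic to
\[
4(u-u^2)f(F^2-1)\quad\text{and}\quad2vf(g(F)-F)v.
\]
These tend to zero because $u\to1$ strictly. The limits are uniform in
$\theta$ and locally uniform in $g$. Thus, if we forget the grading of
$\HH$, we have a homotopy of odd cycles on $S\HH$.

For $\theta=0$ the operator is $h\eps'+(1-h^2)^{1/2}F$ with
$h(t)=(1-t)/(1+t)$. This is the usual formula for the exterior product of
$\Bott_\C$ and $[\HH,F]$, so the class is $\Bott_{C_0(X)}$. For $\theta=1$
the operator is $\eps'+k'_t$ with $k'_t$ compact.

It remains to move this cycle to $H_X$. Identify $\ell^2$ with
$\ell^2\oplus\ell^2$ and let $\eps=1\oplus(-1)$. Applying Definition
\ref{def-Kamenable} to the two eigenspaces of $\eps'$, and using infinite
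multiplicity, we may assume that $w_n\eps'=\eps w_n$ and that the $w_n$,
$n\ge0$, have orthogonal ranges. We have $(g(w_n)-w_n)k\to0$ for compact
$k$. So after passing to a subsequence,
\[
\sup_{t\le n+1}\|(g(w_n)-w_n)k_t'\|\to0
\]
locally uniformly in $g$. Put
$w_{n+a}=\cos(\pi a/2)w_n+\sin(\pi a/2)w_{n+1}$ for $0\le a\le1$. This is a
norm continuous path of isometries, and $k_t=w_tk_t'w_t^*$ satisfies
\eqref{eq-path}.

Finally, consider the isometries
$w_{\theta,t}=(\cos\theta,\ \sin\theta\,w_t)\colon\HH\to\HH\oplus H_X$ for
$0\le\theta\le\pi/2$. The operators
$(\eps'\oplus\eps)+w_{\theta,t}k'_tw_{\theta,t}^*$ form a homotopy of odd
cycles from $(\eps'+k')\oplus\eps$ to $\eps'\oplus(\eps+k)$. The summands
$\eps$ and $\eps'$ are degenerate, which completes the proof.
\end{proof}

\begin{prop}\label{prop-lift}
Let $q\colon\B\to\A$ be a homomorphism of $X\rtimes G$-algebras with an
asymptotic section $(\psi_t)$. Suppose that the action on $X$ is
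$K$-amenable, or that all $\psi_t$ are equivariant. Then $q$ has a right
inverse in $\RKK^G(X;\cdot,\cdot)$.
\end{prop}

\begin{proof}
Assume first that the action is $K$-amenable, and take $\eps$ and $k_t$ from
Lemma \ref{lem-path}. They act on the Hilbert $\B$-module $\B\otimes H$, and
they commute there with $\psi_t(a)=\psi_t(a)\otimes1$. Define operators on
this module by
\[
(\Psi_t(a)\xi)(g)=\bigl(g\psi_t(g^{-1}a)\bigr)\xi(g),\qquad
\xi\in C_c(G,\B\otimes\ell^2).
\]
Each $\Psi_t$ is a $C_0(X)$-linear c.p.c.\ map whose values commute with
$\eps$, and it is \emph{exactly} equivariant.

Let $l\in C_0(X,\K(H))$. Approximate $l$ by sums of elementary tensors of
functions and rank one operators built from vectors with compact support in
$G$. This shows that $\Psi_t(a)l$ is a continuous function of $t$ with
values in $\B\otimes\K(H)$, and that $(\Psi_t(a)-\psi_t(a))l\to0$.

We now slow down the path $k$. Let $(a_i)$ be dense in $\A$. Since
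$\{k_u:u\le n\}$ is compact, there are $0<t_1<t_2<\cdots$, tending to
infinity, with
\[
\|(\Psi_t(a_i)-\psi_t(a_i))k_u\|\le1/n\qquad(i\le n,\ u\le n,\ t\ge t_n).
\]
Choose an increasing homeomorphism $h$ of $[0,\infty)$ with $h(t_{n+1})=n$
for $n\ge1$, and replace $k_t$ by $k_{h(t)}$. The conclusions of Lemma
\ref{lem-path} still hold.

Regard $\Psi(a)$, $\psi(a)$ and $k$ as operators on the Hilbert
$S\B$-module $\E=S(\B\otimes H)$. Its compact operators are
$S(\B\otimes\K(H))$. Write $\equiv$ for equality modulo compact operators.
Since $k_0=0$, we have arranged that
\begin{equation}\label{eq-slow}
\Psi(a)k\equiv\psi(a)k\qquad(a\in\A).
\end{equation}

Extend $\Psi$ unitally to $\A^+=\A\oplus\C$ and form the Stinespring module
$\tilde\E=\A^+\otimes_\Psi\E$. It is a graded $G$-equivariant Hilbert
$S\B$-module with an equivariant left action $\pi$ of $\A$. This action is
$C_0(X)$-linear because $\Psi$ is. The map $V\xi=1\otimes\xi$ is an
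equivariant adjointable isometry with $V^*\pi(a)V=\Psi(a)$. The invariant
self-adjoint unitary $\tilde\eps=1\otimes\eps$ commutes with $\pi$ and
satisfies $\tilde\eps V=V\eps$. We claim that
\[
\tilde F=\tilde\eps+VkV^*
\]
makes $(\tilde\E,\pi,\tilde F)$ an odd cycle.

Let $\Delta_a=\pi(a)V-V\Psi(a)$. By \eqref{eq-slow} and asymptotic
multiplicativity,
\begin{align*}
(\Delta_ak)^*(\Delta_ak)&=k\bigl(\Psi(a^*a)-\Psi(a)^*\Psi(a)\bigr)k\\
&\equiv k\bigl(\psi(a^*a)-\psi(a)^*\psi(a)\bigr)k\equiv0.
\end{align*}
So $\Delta_ak$ is compact, and hence so is
\[
Z(a)=\pi(a)Vk-V\psi(a)k.
\]
Using this for $a$ and for $a^*$, we get
\[
\pi(a)VkV^*\equiv V\psi(a)kV^*=Vk\psi(a)V^*\equiv VkV^*\pi(a).
\]
Thus $[\pi(a),\tilde F]$ is compact. Next,
\[
\pi(a)(\tilde F^2-1)=\pi(a)V(\eps k+k\eps+k^2)V^*
\equiv V\psi(a)\bigl((\eps+k)^2-1\bigr)V^*.
\]
Write $a=fa'$ with $f\in C_0(X)$, so that $\psi(a)=f\psi(a')$. Then
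\eqref{eq-path} shows that the last operator is compact. Finally,
$\pi(a)(g(\tilde F)-\tilde F)$ equals
\begin{multline*}
\bigl(g(Z(g^{-1}a))-Z(a)\bigr)V^*
+V\bigl(g\psi(g^{-1}a)-\psi(a)\bigr)g(k)V^*\\
+V\psi(a)(g(k)-k)V^*.
\end{multline*}
The first term is compact and norm continuous in $g$. In the other two
terms, the operator between $V$ and $V^*$ is a continuous function of
$(g,t)$ with values in $\B\otimes\K(H)$. It vanishes at $t=0$ and tends to
zero as $t\to\infty$, locally uniformly in $g$. So these terms are also
compact and norm continuous in $g$. This proves the claim.

Let $x\in\RKK_1^G(X;\A,S\B)$ be the class of this cycle. Pushing $\Psi$
forward along $Sq$ gives the homomorphism $a\mapsto a\otimes1$ on
$S(\A\otimes H)$, because $q(g\psi_t(g^{-1}a))=a$. A homomorphism is its own
Stinespring dilation, so $V$ becomes unitary. Therefore
\[
Sq\circ x=[S(\A\otimes H),\eps+k]=\Bott_{C_0(X)}\otimes_X1_\A=\Bott_\A,
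\]
and $\Bott_\B^{-1}\circ x$ is a right inverse of $q$.

If the $\psi_t$ are equivariant, the same argument applies with $H$ replaced
by $\C$ and with $\Psi=\psi$, $\eps=1$ and $k_t=-2t/(1+t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-duality}]
By Lemma \ref{lem-section} and Proposition \ref{prop-lift}, $q_\A$ has a
right inverse. Apply Proposition \ref{prop-criterion}.
\end{proof}

\section{Poincar\'e duality for arbitrary twists}\label{sec-crossed}

Two nuclear $X\rtimes G$-algebras $\A$ and $\A^\vee$ are \emph{dual in
$\RKK^G(X;\cdot,\cdot)$} if there are classes from $C_0(X)$ to
$\A^\vee\otimes_X\A$ and from $\A\otimes_X\A^\vee$ to $C_0(X)$ which satisfy
the zigzag equations. They induce natural isomorphisms
\begin{equation}\label{eq-adj}
\RKK^G(X;\A\otimes_X\B,\B')\cong\RKK^G(X;\B,\A^\vee\otimes_X\B').
\end{equation}
When $X$ is a point and $G$ is trivial, this is Poincar\'e duality of
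C*-algebras. Mutually inverse objects are dual. In particular, the
continuous trace algebras $C_0(X,\delta)$ and $C_0(X,\delta^{-1})$ are dual
for every $\delta\in\Br_G(X)$, and the same holds for graded twists.

The following theorem contains Theorem \ref{thm-intro2}. It does not even
require the fields to be continuous.

\begin{thm}\label{thm-crossed}
Let a locally compact group $G$ act properly and cocompactly on the
$G$-manifold $X$, and let $\A$ and $\A^\vee$ be dual nuclear
$X\rtimes G$-algebras. For every C*-algebra $A$ with trivial action and
every $G$-algebra $B$ there is a natural isomorphism
\[
\KK^G(\A_\tau\otimes A,B)\cong\KK\bigl(A,(\A^\vee\otimes B)\rtimes G\bigr).
\]
If $G$ is discrete, then $\A_\tau\rtimes G$ and $\A^\vee\rtimes G$ are
Poincar\'e dual.
\end{thm}

\begin{proof}
We use the generalized Green--Julg isomorphism
\begin{equation}\label{eq-GJ}
\RKK^G(X;C_0(X)\otimes A,\B)\cong\KK(A,\B\rtimes G),
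\end{equation}
which holds naturally for every $X\rtimes G$-algebra $\B$
(\cite[Theorem 5.4]{KS}, \cite[Theorem 2.8]{EEK}).

Since $b$ is invertible, $T\A$ is dual to $\A^\vee_\tau$. By \eqref{eq-adj}
and \eqref{eq-GJ},
\[
\RKK^G(X;T\A,\B)\cong\KK\bigl(\C,(\A^\vee_\tau\otimes_X\B)\rtimes G\bigr),
\]
naturally in $\B$. The functor $\B\mapsto(\A^\vee_\tau\otimes_X\B)\rtimes G$
is exact. By Notation \ref{not-W}, the kernel of the surjection $q_\A$ is
the cone $C_0((0,1])\otimes(C_0(X)\otimes\A)|_U$, which is contractible as an
$X\rtimes G$-algebra. The six-term sequence in $K$-theory now shows that
$q_\A$ induces an isomorphism
\[
\RKK^G(X;T\A,D\A)\to\RKK^G(X;T\A,T\A).
\]
So $q_\A$ has a right inverse. As $\A$ is nuclear, we have
$q_{\A\otimes A}=q_\A\otimes\id_A$, and this map has a right inverse too.
Proposition \ref{prop-criterion}, \eqref{eq-adj} and \eqref{eq-GJ} give
\begin{align*}
\KK^G(\A_\tau\otimes A,B)
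&\cong\RKK^G(X;\A\otimes A,C_0(X)\otimes B)\\
&\cong\RKK^G(X;C_0(X)\otimes A,\A^\vee\otimes B)\\
&\cong\KK\bigl(A,(\A^\vee\otimes B)\rtimes G\bigr).
\end{align*}
If $G$ is discrete and acts trivially on $B$, the first group is
$\KK((\A_\tau\rtimes G)\otimes A,B)$ and the last is
$\KK(A,(\A^\vee\rtimes G)\otimes B)$. Each isomorphism is compatible with
composition products in $A$ and $B$ and with exterior products. Such a
system is a Poincar\'e duality; see \cite[Definition 2.4]{EEK}.
\end{proof}

The proofs of \cite[Theorems 3.1 and 3.5]{EEK} use the smoothness of
$\delta$ only through \cite[Theorem 2.9]{EEK}. So it can be dropped there as
well.

The equivariant duality of \cite[Corollary 2.2]{EEK} and \cite{Tu-P}
concerns compact groups. It extends to all $K$-amenable groups and all
twists.

\begin{cor}\label{cor-compact}
Let $G$ act $K$-amenably on the compact $G$-manifold $X$, and let
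$\delta\in\Br_G(X)$. For all $G$-algebras $A$ and $B$ there is a natural
isomorphism
\[
\KK^G(C(X,\delta)_\tau\otimes A,B)\cong\KK^G(A,C(X,\delta^{-1})\otimes B).
\]
\end{cor}

\begin{proof}
A continuous trace algebra is a nuclear continuous field over its spectrum.
So Theorem \ref{thm-duality} applies to $C(X,\delta)\otimes A$. By
\eqref{eq-adj}, the left side is
$\RKK^G(X;C(X)\otimes A,C(X,\delta^{-1})\otimes B)$. This equals the right
side because $X$ is compact.
\end{proof}

\section{Necessity of $K$-amenability}\label{sec-converse}

From now on $G$ acts trivially on the circle $\T$. Together with Proposition
\ref{prop-semisplit} and Remark \ref{rem-Kamenable}, the following theorem
implies Theorem \ref{thm-intro}.

\begin{thm}\label{thm-equiv}
For a $G$-manifold $X$, the following are equivalent.
\begin{enumerate}
\item The action of $G$ on $X$ is $K$-amenable.
\item For every $G$-manifold $Y$ with a continuous $G$-map $Y\to X$, duality
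holds for all semisplit $Y\rtimes G$-algebras.
\item For every $C(\T)$-linear action of $G$ on $C(\T,\OO_\infty)$, duality
holds over $X\times\T$ for $C_0(X)\otimes C(\T,\OO_\infty)$.
\end{enumerate}
\end{thm}

Only the implication from (iii) to (i) remains to be proved. We first build
one commutative field over $\T$ which detects $K$-amenability, and then
replace it by a trivial bundle.

The starting point is that the Dirac operator on $\T$ does not see a single
fibre. Let $\B$ be a $\T\rtimes G$-algebra. We have
$C_\tau(\T)=C(\T)\otimes\Cl_1$ and $d_{X\times\T}=d_X\otimes d_\T$. So the
map $\mu$ for $C_0(X)\otimes\B$ over $X\times\T$ factors as
$\mu_X\circ\mu'$, where
\begin{multline*}
\mu'\colon\RKK^G(X\times\T;C_0(X)\otimes\B,C_0(X\times\T)\otimes B)\\
\longrightarrow\RKK^G(X;C_0(X)\otimes\B\otimes\Cl_1,C_0(X)\otimes B)
\end{multline*}
is the product with $d_\T$, and $\mu_X$ is Kasparov's isomorphism for a
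trivial bundle over $X$. Hence $\mu$ is bijective if and only if $\mu'$ is.

If $\alpha$ is represented on the module $\E$, then $\mu'(\alpha)$ is
represented on
\[
\M=\E\otimes_{C(\T)}L^2(\T,\Lambda^*T^*\T).
\]
Since a point has measure zero, $C_0(\T\setminus\{1\})$ acts nondegenerately
on $\M$. The left action of $\B$ is $C(\T)$-linear, and therefore
\begin{equation}\label{eq-null}
\overline{\B\cdot\M}=\overline{I\cdot\M},\qquad
\text{where }I=\B|_{\T\setminus\{1\}}.
\end{equation}

\begin{notation}
Let $\ell$ be a continuous proper length function on $G$ \cite{St}. For
$t\ge1$ put $u_t(g)=\max\{0,1-\ell(g)/t\}$. Let $Q=(0,1)^2$ with the trivial
action, and let $Z=G\times(0,1]\times(0,1)$ with $G$ acting by left
translation. Define homomorphisms
\[
\varphi_t\colon C_0(Q)\to C_0(Z),\qquad
\varphi_t(f)(g,s_1,s_2)=f(u_t(g)s_1,s_2),
\]
where $f$ is extended by zero to $[0,1]^2$. They depend continuously on $t$,
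and they are isometric because $u_t(1)=1$. Since
$|u_t(hg)-u_t(g)|\le\ell(h)/t$, we have $h\varphi_t(f)-\varphi_t(f)\to0$
whenever $\ell(h)/t\to0$.

Put $t(z)=2/|z-1|$ for $z\in\T\setminus\{1\}$. Let $\F$ be the algebra of
all pairs $(f,y)$ with $f\in C_0(Q)$ and
$y\in C_b(\T\setminus\{1\},C_0(Z))$ such that
\[
\|y(z)-\varphi_{t(z)}(f)\|\to0\qquad(z\to1).
\]
This is a commutative continuous field over $\T$, with the continuous action
$h(f,y)=(f,hy)$. Its fibre at $1$ is $C_0(Q)$, and its other fibres are
$C_0(Z)$.
\end{notation}

\begin{lem}\label{lem-retract}
There are $x\in\KK^G(\C,\F)$ and $\beta\in\KK^G(\F,\C)$ with
$\beta\circ x=1$.
\end{lem}

\begin{proof}
For $\lambda\ge0$ put
$\psi_\lambda(f)=(f,\ z\mapsto\varphi_{\max\{t(z),\lambda\}}(f))$. This is a
continuous family of homomorphisms $C_0(Q)\to\F$ with
$\ev_1\psi_\lambda=\id$, and $h\psi_\lambda(f)-\psi_\lambda(f)\to0$ as
$\lambda\to\infty$, locally uniformly in $h$.

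Write a generator of $K_0(C_0(Q))$ as $[p]-[e]$, where $p$ is a projection
over $C_0(Q)^+$ with scalar part $e$. The operators
\[
2e-1+2\min\{\lambda,1\}\,\psi_\lambda(p-e),\qquad\lambda\in(0,\infty),
\]
form an odd cycle for $\KK_1^G(\C,S\F)$. Its image under $\ev_1$ is the
straight path from $2e-1$ to $2p-1$, with the trivial action. This
represents a generator of $K_1(SC_0(Q))$, so it is a $\KK^G$-equivalence of
degree one. The claim follows by Bott periodicity.
\end{proof}

\begin{lem}\label{lem-detect}
If duality holds for $C_0(X)\otimes\F$ over $X\times\T$, then the action of
$G$ on $X$ is $K$-amenable.
\end{lem}

\begin{proof}
Take $B=\F\otimes\Cl_1$. Since $\mu'$ is onto, the identity of
$C_0(X)\otimes\F\otimes\Cl_1$ is represented on a module $\M$ which
satisfies \eqref{eq-null}, with $\B=\F$ and
$I=C_0((\T\setminus\{1\})\times Z)$.

By Lemma \ref{lem-retract}, the identity of $\C$ factors in $\KK^G$ through
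$\F\otimes\Cl_1\otimes\Cl_1$, which is Morita equivalent to $\F$. Tensor
this factorization with $C_0(X)$ and insert the above representative of the
identity. We find that $1_X$ is represented on an interior tensor product
\[
\HH=\mathcal X\otimes(\M\otimes\Cl_1)\otimes\mathcal Y
\]
over $C_0(X)\otimes\F\otimes\Cl_1\otimes\Cl_1$. By \eqref{eq-null}, $\HH$ is
unchanged if we replace $\mathcal X$ by $\overline{\mathcal X\cdot I}$. Now
$C_0(G)$ acts on $I$ by central multipliers, through the first coordinate of
$Z$. So it acts on $\overline{\mathcal X\cdot I}$, and hence on $\HH$, by a
nondegenerate covariant representation $\varpi$.

By the stabilization theorem there is an adjointable isometry
$j\colon\HH\to C_0(X)\otimes\ell^2$, not necessarily equivariant. Choose
$c\in C_c(G)$ with $c\ge0$ and $\int_Gc(g^{-1})^2\,dg=1$. For
$\xi\in\varpi(C_c(G))\HH$ put
\[
(w\xi)(g)=g\bigl(j\varpi(c)g^{-1}\xi\bigr)=g(j)\,\varpi(g(c))\,\xi.
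\]
Since $\int_Gg(c)^2\,dg=1$, this extends to an equivariant isometry
$w\colon\HH\to H_X$. It has an adjoint, given on compactly supported $\eta$
by $w^*\eta=\int_G\varpi(g(c))g(j)^*\eta(g)\,dg$. So $\HH$ is tempered.
\end{proof}

For the passage to trivial bundles we use the triangulated structure of the
equivariant Kasparov categories of trivially graded algebras
\cite[\S2]{MN}. Let $\DD$ be the class of trivially graded
$\T\rtimes G$-algebras $\B$ such that duality holds for $C_0(X)\otimes\B$
over $X\times\T$. The map $\mu$ is natural for classes in
$\RKK^G(\T;\cdot,\cdot)$. As functors of $\B$, its source and target have
Puppe sequences and turn countable direct sums into products. Replacing $B$
by $B\otimes\Cl_1$ covers the odd groups. By the five lemma, $\DD$ is closed
under equivalence, suspensions, mapping cones, countable direct sums and
direct summands.

\begin{lem}\label{lem-N}
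There is a trivially graded nuclear $G$-algebra $N$ such that
\begin{enumerate}
\item $N$ is $\KK$-equivalent to $0$ when the action is forgotten;
\item $\F\in\DD$ if and only if $\F\otimes N\in\DD$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\DD'$ be the class of trivially graded $G$-algebras $A$ with
$\F\otimes A\in\DD$. It has the same closure properties as $\DD$.

We first show that $C_0(Y)\otimes A\in\DD'$ for every proper $G$-space $Y$
and every $A$. By Proposition \ref{prop-semisplit}, the algebra
$\A=C_0(X)\otimes\F\otimes A$ is semisplit over $X\times\T$, with some
section $s_0$. Let $c\ge0$ be a cut-off function on $Y$, so that
$\int_Gc(g^{-1}y)\,dg=1$. Then
\[
s(a)(y)=\int_Gc(g^{-1}y)\;gs_0\bigl(g^{-1}(a(y))\bigr)\,dg,\qquad
a\in C_0(Y,\A),
\]
is an equivariant section for $C_0(Y,\A)$ as in Definition
\ref{def-semisplit}. So Theorem \ref{thm-duality}(ii) applies.

By the Gleason--Yamabe theorem, $G$ has an open subgroup $G'$ with a compact
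normal subgroup $K$ such that $G'/K$ is a Lie group. A left invariant metric
on $G'/K$ makes $M=G/K$ a proper $G$-manifold. The algebra $P=C_0(TM)$ is
$\KK^G$-equivalent to $C_\tau(M)$, so $d_M$ gives a class
$d\in\KK^G(P,\C)$. Restricting \eqref{eq-Kas} to a point of $M$ shows that
$d$ has a right inverse once the action is forgotten.

A cone of a $\KK^G$-class between nuclear algebras can be chosen nuclear.
Indeed, up to suspension and Morita equivalence the class comes from an
extension with an equivariant c.p.c.\ section \cite{Th2}. Such an extension
gives an exact triangle \cite[\S2.3]{MN}, and nuclearity passes to
extensions.

So let $\iota\colon\C\to N_1$ be a cone of $d$, with $N_1$ nuclear. Then
$\iota$ is zero non-equivariantly. Put $N_n=N_1^{\otimes n}$, with
connecting maps $1\otimes\iota\colon N_n\to N_{n+1}$. Let $N$ be a nuclear
homotopy colimit of this sequence, that is, a cone of $1-\mathrm{shift}$ on
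$\bigoplus_nN_n$. Non-equivariantly the shift is zero, which gives (i).

The cone of $N_n\to N_{n+1}$ is a suspension of $N_n\otimes P$, so it lies
in $\DD'$. By the octahedral axiom, so does the cone $L_n$ of the composite
$\C\to N_n$. The homotopy colimit of the constant sequence $\C$ is $\C$.
Apply the $3\times3$ lemma to the map $\bigoplus_n\C\to\bigoplus_nN_n$,
which intertwines the two maps $1-\mathrm{shift}$. It yields a class
$\C\to N$ whose cone is also a cone of an endomorphism of $\bigoplus_nL_n$.
This cone lies in $\DD'$. Hence $\C\in\DD'$ if and only if $N\in\DD'$, which
is (ii).
\end{proof}

We need Blanchard's theorem \cite[Theorem 3.2]{Bl}, here and in the
Appendix. It states that for a unital separable nuclear continuous field
$\B$ with non-zero fibres over a compact metrizable space $K$, there are
unital $C(K)$-linear maps
\begin{equation}\label{eq-Blanchard}
\B\xrightarrow{\ i\ }C(K,\OO_2)\xrightarrow{\ E\ }\B,\qquad E\circ i=\id,
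\end{equation}
with $i$ a homomorphism and $E$ completely positive.

\begin{lem}\label{lem-Oinfty}
There is a $C(\T)$-linear action of $G$ on $C(\T,\OO_\infty)$ which has
$\F\otimes N$ as a direct summand in $\RKK^G(\T;\cdot,\cdot)$.
\end{lem}

\begin{proof}
Let $\B=(\F\otimes N)+C(\T)$ be the fibrewise unitization. It is a unital
nuclear continuous field. By split exactness it has $\F\otimes N$ as a
direct summand. By Lemma \ref{lem-N}(i), each unit map $\C\to\B_z$ is a
$\KK$-equivalence.

Compose the map $i$ of \eqref{eq-Blanchard} with a unital representation of
$\OO_2$ on $\ell^2$ of infinite multiplicity. This gives a $C(\T)$-linear
representation $\varrho$ of $\B$ on $C(\T)\otimes\ell^2$ which is faithful
on each fibre. The formula
$(\tilde\varrho(y)\xi)(g)=\varrho(g^{-1}y)\xi(g)$ defines a covariant
representation on $H_\T$. Its fibres $\tilde\varrho_z$ are unital and
faithful, and their images contain no non-zero compact operators.

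Let $\E=H_\T\otimes_{C(\T)}\B$, with the left action
$\tilde\varrho\otimes1$. This is an equivariant correspondence over $\B$ on
which the left and right actions of $C(\T)$ agree. Its Toeplitz algebra
$\mathcal T$ is therefore a unital $\T\rtimes G$-algebra. By
\cite[Theorem 4.4 and Remark 4.10]{Pi}, the inclusion $\B\to\mathcal T$ is a
$\KK^G$-equivalence. The inverse and the homotopy in that proof live on the
Fock module of $\E$ and on its tensor product with $\mathcal T$, and the two
actions of $C(\T)$ agree on these modules. So the inclusion is an
equivalence in $\RKK^G(\T;\cdot,\cdot)$; compare \cite[\S2]{D2} and
\cite[Theorem 2.1]{Me}.

By the universal property, the fibre $\mathcal T_z$ is the Toeplitz algebra
of $H\otimes\B_z$ with the left action $\tilde\varrho_z\otimes1$. By Kumjian
\cite{Ku}, the stated properties of $\tilde\varrho_z$ make $\mathcal T_z$
simple and purely infinite, and it is nuclear because $\B_z$ is. The unit
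map $\C\to\B_z\to\mathcal T_z$ is a $\KK$-equivalence. So
$\mathcal T_z\cong\OO_\infty$ by the Kirchberg--Phillips theorem \cite{Ph}.

Finally, a separable unital $C(K)$-algebra over a finite dimensional compact
space $K$, all of whose fibres are isomorphic to $\OO_\infty$, is trivial
\cite[Theorem 1.1]{D1}. Hence $\mathcal T\cong C(\T,\OO_\infty)$ as a
$C(\T)$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-equiv}]
Theorem \ref{thm-duality} and Remark \ref{rem-Kamenable} show that (i)
implies (ii). By Proposition \ref{prop-semisplit}, (ii) implies (iii).
Assume (iii). Then $\F\otimes N\in\DD$ by Lemma \ref{lem-Oinfty}, and so
$\F\in\DD$ by Lemma \ref{lem-N}. Now (i) follows from Lemma
\ref{lem-detect}.
\end{proof}

\section{Two counterexamples}\label{sec-ex}

For some groups the failure of duality is already visible in the Brauer
group.

\begin{ex}
Let $G=\Sp(4,\Z)$ and let $\tilde G$ be its inverse image in the universal
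cover of $\Sp(4,\R)$. This is a central extension of $G$ by $\Z$, and it has
property (T) \cite[\S1.7]{BHV}. Let $n\in Z^2(G,\Z)$ be a normalized cocycle
for the extension and put $\omega_z=z^n$ for $z\in\T$. Let $G$ act on
$\A=C(\T,\K(\ell^2G))$, over the point $z$, by conjugation with the regular
$\bar\omega_z$-representation. Then duality fails for $\A$.

Indeed, $\A\rtimes G\cong\K\otimes C^*(\tilde G)$, where $C(\T)$ acts
through the group algebra of the central subgroup $\Z$. Let
$p\in\A\rtimes G$ be the product of a rank one projection and the Kazhdan
projection of $\tilde G$. Then $(z-1)p=0$.

Let $\E$ be the module of a cycle for a class
$\alpha\in\RKK^G(\T;\A,C(\T)\otimes\Cl_1)$. Multiplication by $z-1$ is
injective on $\E$, so $p$ acts on $\E$ as zero. It therefore acts as zero on
the module $\M$ which represents
\[
\mu(\alpha)\in\KK^G(\A\otimes\Cl_1,\Cl_1)\cong K^0(\A\rtimes G).
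\]
Thus every class in the image of $\mu$ pairs trivially with $[p]$. The
trivial representation of $\tilde G$ pairs with $[p]$ to $1$, so $\mu$ is
not surjective.
\end{ex}

Continuity of the field cannot be dropped from Theorem
\ref{thm-intro}(iii), by \cite[Remark 1.1]{EEK}. Nor can nuclearity be
replaced by exactness, even for the trivial group.

\begin{ex}
Let $A=C^*_r(\Gamma)$ for a cocompact lattice $\Gamma$ in $\Sp(n,1)$,
$n\ge2$. This algebra is exact, so it embeds unitally in $\OO_2$ \cite{KP}.
By Skandalis \cite{Sk} it is not $K$-nuclear: the class $1_A$ is not
represented by any cycle whose left action is nuclear. Consider the exact
continuous field
\[
\A=\{f\in C(\T,\OO_2):f(1)\in A\}.
\]
Suppose that $\ev_1\otimes1\in\KK(\A\otimes\Cl_1,A\otimes\Cl_1)$ lies in the
image of $\mu$. Compress a representing cycle by the unit of $\A$. By
\eqref{eq-null}, the ideal $I=C_0(\T\setminus\{1\},\OO_2)$ then acts
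nondegenerately. So the left action extends to the multiplier algebra of
$I$, which contains $\OO_2$ as the constant functions.

Restrict the cycle to the constants $A\subseteq\A$, and remove the Clifford
factors by tensoring with $\Cl_1$ and applying Morita equivalence. We obtain
a cycle for $1_A$ whose left action factors through $\OO_2$, and is
therefore nuclear. This contradiction shows that duality fails for $\A$.
\end{ex}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop-semisplit}]
If $s$ is a section for $\A$, then $s\otimes\id_A$ is one for $\A\otimes A$.
In the other two cases we may ignore the grading, since a section can be
averaged over the grading automorphism.

The problem is local. Suppose that the interiors of compact sets $K_i$ form
a locally finite cover of $X$, and that $s_i$ is a section for $\A|_{K_i}$.
Let $(h_i)$ be a partition of unity subordinate to the interiors. Choose
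$h'_i\colon X\to[0,1]$, continuous and supported in the interior of $K_i$,
with $h_i'h_i=h_i$. Then
\[
s(a)(x)=\sum_ih_i(x)\;h'_i\cdot\bigl(s_i(a|_{K_i})(x)\bigr)\in\A
\]
is a section for $\A$. So we may work over a compact set $K$. For a trivial
bundle, let $s_x(a)$ be the constant function with value $a$.

Now let $\A$ be a nuclear continuous field over $K$, and let $\B=\A+C(K)$ be
its fibrewise unitization. With $i$ and $E$ as in \eqref{eq-Blanchard}, put
$s'(a)(x)=E(1\otimes i(a)(x))$. This is a $C(K)$-linear c.p.c.\ map
$\A\to C(K,\B)$. Since $E$ is $C(K)$-linear, $ms'=\id$.

It remains to move the values into $C(K,\A)$. Let $(u_t)_{t\ge0}$ be a
continuous approximate unit of positive contractions in $\A$, and let $\rho$
be a metric on $K$. View the elements of $C(K,\B)$ as sections over
$K\times K$. Put $e(x,y)=u_{1/\rho(x,y)}(y)$ for $x\ne y$, and $e(x,x)=1$.
If $c\in\ker m$, then $ece$ is a continuous $\A$-valued section off the
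diagonal which tends to zero at the diagonal. If $c\in C(K,\A)$, the same is
true of $ece-c$. In both cases $ece\in C(K,\A)$ and $m(ece)=m(c)$. Since
$s'(a)\in m^{-1}(\A)=C(K,\A)+\ker m$, the map $s(a)=es'(a)e$ is the required
section.
\end{proof}

\begin{lem}\label{lem-weak}
A unitary representation of $G$ on a separable Hilbert space $\HH$ is
tempered in the sense of Definition \ref{def-Kamenable} if and only if it is
weakly contained in the regular representation.
\end{lem}

\begin{proof}
If $\HH$ is tempered, then $\langle w_n\xi,gw_n\xi\rangle$ converges locally
uniformly to $\langle\xi,g\xi\rangle$, which is weak containment.

Conversely, assume weak containment. Since $H$ has infinite multiplicity,
the matrix coefficients of any finite family of vectors in $\HH$ can be
approximated simultaneously, uniformly on compact sets, by those of a family
in $H$ \cite[Appendix F]{BHV}. Fix finitely many unit vectors $\xi_i$, a
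compact set $C\subseteq G$ containing $1$, and $\delta>0$. Choose a finite
dimensional subspace $L$ which contains the $\xi_i$ and is within $\delta$ of
every $g\xi_i$, $g\in C$. Approximate the coefficients of an orthonormal
basis of $L$ and orthonormalize the resulting vectors. This gives an
isometry $w\colon L\to H$ with
\[
|\langle w\eta,gw\xi\rangle-\langle\eta,g\xi\rangle|
\le\delta\|\eta\|\,\|\xi\|\qquad(\xi,\eta\in L,\ g\in C).
\]
Extend $w$ to an isometry on $\HH$. Taking for $\eta$ the projection of
$g\xi_i$ onto $L$, we get $|\langle wg\xi_i,gw\xi_i\rangle-1|\le3\delta$.
Hence $\|gw\xi_i-wg\xi_i\|^2\le6\delta$ for $g\in C$. As $\HH$ is separable
and $G$ is $\sigma$-compact, we obtain the required sequence of isometries.
\end{proof}

\end{document}
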